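# Free groups are nil-rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group is *nil-rigid* if every cellular automaton on it whose orbits all converge to the zero configuration is nilpotent. Salo asked in 2012 whether all finitely generated groups are nil-rigid. The groups known to be nil-rigid were all elementary amenable, and the case of free groups was left open by Salo and Törmä. We prove that free groups are nil-rigid. We also prove nil-rigidity of surface groups, braid groups, right-angled Artin groups, Coxeter groups, cubulated hyperbolic groups, residually finite elementary amenable groups and the Grigorchuk groups. For all these groups, the result holds on every subshift of finite type with dense finite points. In the opposite direction, we construct a transitive group action that is not nil-rigid, answering another question of Salo and Törmä.

## 1. Introduction

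Let $G$ be a group and $\Sigma$ a finite alphabet with a distinguished symbol $0$. A cellular automaton (CA) $f$ on a subshift $X\subseteq\Sigma^G$ is *asymptotically nilpotent* if $f^t(x)\to 0^G$ for every $x\in X$. It is *nilpotent* if $f^T(X)=\{0^G\}$ for some $T$. The group $G$ is *nil-rigid* if these notions agree on all full shifts over $G$.

### Previous results

Guillon and Richard [5] proved that $\mathbb Z$ is nil-rigid. Salo [10] proved this for $\mathbb Z^d$, and asked whether every finitely generated group is nil-rigid (see also [11]).

The strongest result so far is due to Salo and Törmä [13]. They prove nil-rigidity when every finitely generated subgroup is residually finite and has a finite subnormal series with locally virtually abelian quotients. Their theorem also covers subshifts of finite type (SFTs) in which finitely supported points are dense, and more general expansive actions. All these groups are elementary amenable, and [13] leaves nonabelian free groups as an open question.

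Salo [12] proved the analogous statement for automata on a regular tree that commute with *all* automorphisms of the tree. He asked whether it holds for some simply transitive group of automorphisms. He also repeated Question 11.8 of [13], which asks whether every transitive group action is nil-rigid.

For arbitrary SFTs the implication fails, already on $\mathbb Z^3$ [14].

### New results

**Theorem A.** *Every free group is nil-rigid.*

This is a special case of the next theorem. Let $\varphi$ be a minimal homeomorphism of a Cantor set $Y$. Its *topological full group* $[[\varphi]]$ consists of the homeomorphisms $y\mapsto\varphi^{n(y)}y$ with $n:Y\to\mathbb Z$ continuous. Call a group *basic* if it is finite, free, or a residually finite subgroup of some $[[\varphi]]$. Let $\mathcal C$ be the smallest class of groups that contains the basic groups and is closed under extensions and directed unions.

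**Theorem B.** *Suppose that every finitely generated subgroup of $G$ has a finite-index subgroup that embeds in a residually finite group of $\mathcal C$. Let $f$ be an asymptotically nilpotent CA on an SFT $X\subseteq\Sigma^G$. Then there is $T$ such that $f^T(x)=0^G$ for all finitely supported $x\in X$. If these points are dense in $X$, then $f$ is nilpotent. In particular, $G$ is nil-rigid.*

**Corollary C.** *The conclusions of Theorem B hold for:*

1. *virtually free groups, surface groups and braid groups;*
2. *right-angled Artin groups, Coxeter groups, and hyperbolic groups acting properly and cocompactly on CAT(0) cube complexes, such as closed hyperbolic 3-manifold groups and finitely presented $C'(1/6)$ groups;*
3. *residually finite elementary amenable groups;*
4. *the Grigorchuk groups $G_\omega$.*

To my knowledge, these include the first examples of nil-rigid groups that are nonamenable, that have intermediate growth, or that are infinite, finitely generated and torsion. Item 1, applied to free products of copies of $\mathbb Z/2$, also answers the question in [12] about simply transitive actions on trees.

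Residual finiteness is not necessary for nil-rigidity.

**Theorem D.** *If $Q$ is nil-rigid and $K$ is finite, then the restricted wreath product $K\wr Q$ is nil-rigid.*

When $K$ is nonabelian and $Q$ is infinite, this group is not residually finite [4].

Finally, following [12, 13], a CA on an action $\Gamma\curvearrowright Z$ is a continuous $\Gamma$-equivariant map $\Sigma^Z\to\Sigma^Z$. The action is *nil-rigid* if, for every such map whose orbits all converge to $0^Z$, the convergence is uniform.

**Theorem E.** *There is a transitive action of a two-generator group on a countable set that is not nil-rigid. This is witnessed by a binary CA in whose orbits each cell is nonzero at most once after time $0$.*

We do not settle whether *every* group is nil-rigid. For example, we do not know the answer for $\mathrm{SL}_3(\mathbb Z)$.

### Method and credit

We use the basic strategy of Guillon and Richard [5]. It combines blocking words obtained from Baire's theorem with sums of mortal configurations that visit the origin one after another. We also use Salo's periodization [10].

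In a nonabelian free group, blocking words need not fit closely enough together to enclose a finite region. Our main idea is to repeat one blocking word along a finite-index subgroup instead. This cuts out a mortal configuration whose support may be infinite, but lies in finitely many cosets of a finitely generated subgroup. Marshall Hall's separability theorem then lets us place the next mortal configuration away from all earlier ones.

The extension argument in Section 4 follows the plan of [13], with partial automata replacing the tiered dynamical systems used there.

## 2. Partial cellular automata

A *partial CA* $f$ on $G$ is given by a finite alphabet $\Sigma\ni0$, a finite set $M=M^{-1}\subseteq G$ containing the identity $e$, a set $D\subseteq\Sigma^M$, and a map $\mu:D\to\Sigma$. We require that the zero pattern belongs to $D$ and is mapped to $0$.

Such a rule acts on configurations $x\in\Sigma^\Omega$ over any right $G$-set $\Omega$ by
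$$f(x)(\omega)=\mu\big((x(\omega m))_{m\in M}\big).$$
The configuration $f(x)$ is defined when all these patterns lie in $D$. Unless stated otherwise, $\Omega=G$, and $G$ acts on configurations by $(gx)(h)=x(g^{-1}h)$.

A configuration $x$ is *viable* if $f^t(x)$ is defined for all $t\ge0$. It is *mortal* if also $f^t(x)=0$ for some $t$. It is *finite* if its support $\operatorname{supp}x=\{\omega:x(\omega)\ne0\}$ is finite. The *range* of a viable configuration is
$$\operatorname{ran}x=\bigcup_{t\ge0}\operatorname{supp}f^t(x).$$

The value $f^t(x)(\omega)$ depends only on $x|_{\omega M^t}$. If it is nonzero, it can be *traced back*: there are cells $\omega=\omega_t,\dots,\omega_0$ with $\omega_{s-1}\in\omega_sM$ and $f^s(x)(\omega_s)\ne0$. In particular,
$$\operatorname{supp}f^t(x)\subseteq(\operatorname{supp}x)M^t.\tag{1}$$

**Definition.** A *vanishing pair* $(f,A)$ on $G$ consists of a partial CA $f$ and a subalphabet $A\subseteq\Sigma$ containing $0$, such that

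- every viable configuration in $\Sigma^G$ converges to $0$ under $f$, and
- every configuration in $A^G$ is viable.

The group $G$ is *strongly nil-rigid* if for every vanishing pair there is $T$ with $f^T(A^G)=\{0\}$.

Taking $f$ total and $A=\Sigma$ shows that strongly nil-rigid groups are nil-rigid.

Fix a vanishing pair. For $x\in\Sigma^\Omega$ and $\omega\in\Omega$, define $x^\omega\in\Sigma^G$ by $x^\omega(g)=x(\omega g)$. Then $x$ is viable exactly when all $x^\omega$ are, and $f(x)^\omega=f(x^\omega)$. So both conditions in the definition hold on every right $G$-set. In particular, a viable configuration with finite range is mortal.

For configurations with disjoint supports, $\sum x_i$ denotes the configuration equal to $x_i$ on $\operatorname{supp}x_i$ and to $0$ elsewhere. We write $x_C$ for the configuration equal to $x$ on $C$ and to $0$ elsewhere.

**Lemma 1 (cutting).** *Let $x\in\Sigma^\Omega$ be viable and let $C\subseteq\Omega$. Suppose that no set $\omega M$ meets both $\operatorname{ran}x\cap C$ and $\operatorname{ran}x\setminus C$. Then $x_C$ is viable, and $f^t(x_C)=f^t(x)_C$ for all $t$.*

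*Proof.* Suppose $\omega M$ misses $\operatorname{ran}x\setminus C$. Then $x_C$ and $x$ have the same pattern at $\omega$. Since $\omega\in\omega M$, we also have $f(x)_C(\omega)=f(x)(\omega)$.

Otherwise $\omega M$ misses $\operatorname{ran}x\cap C$. Then $x_C$ has the zero pattern at $\omega$, and $f(x)_C(\omega)=0$.

Thus $f(x_C)=f(x)_C$. The hypothesis passes from $x$ to $f(x)$, so the lemma follows by induction. ∎

**Lemma 2 (repeated visits).** *Let $E\subseteq\Omega$ be finite. There is no infinite sequence of viable configurations $x_1,x_2,\dots$ and integers $T_1,T_2,\dots\ge0$ such that*

1. *$f^{T_i}(x_i)=0$ and $\operatorname{ran}x_i$ meets $E$, for all $i$;*
2. *$x_j$ vanishes on $(\operatorname{ran}x_i)M^{T_i+2}$ whenever $i<j$.*

*Proof.* Suppose there is one, and let $i<j$. No set $\omega M$ meets both $\operatorname{supp}f^t(x_i)$ and $\operatorname{supp}f^t(x_j)$. For $t<T_i$ this follows from (1) and condition 2. For $t\ge T_i$ the first support is empty.

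By induction on $t$, the sum $x=\sum_i x_i$ is therefore viable, with $f^t(x)=\sum_i f^t(x_i)$. At any given time, at most $|E|$ summands are nonzero on $E$. Every summand is nonzero on $E$ at some time. Hence $f^t(x)|_E\ne0$ for infinitely many $t$, contradicting $f^t(x)\to0$. ∎

The next lemma is essentially due to Guillon and Richard.

**Lemma 3.** *There is $T$ such that $f^T(x)=0$ for every finite mortal $x\in\Sigma^G$. Consequently, if all finite configurations in $A^G$ are mortal, then $f^T(A^G)=\{0\}$.*

*Proof.* The viable configurations form a compact set. For finite $F\subseteq G$, it is covered by the relatively open sets $\{x:f^t(x)|_F=0\}$. So there is $n(F)$ such that every viable orbit vanishes on $F$ at some time $t\le n(F)$.

Suppose that finite mortal configurations have unbounded lifetimes. We construct finite configurations as in Lemma 2, with $E=\{e\}$. Given $x_i$ and $T_i$ for $i<j$, put
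$$F=\bigcup_{i<j}(\operatorname{ran}x_i)M^{T_i+2}.$$
This set is finite. After a translation, some finite mortal $x$ satisfies $f^{n(F)}(x)(e)\ne0$. Choose $t\le n(F)$ with $f^t(x)|_F=0$, and set $x_j=f^t(x)$. The resulting sequence contradicts Lemma 2.

The last assertion follows because finite configurations are dense in $A^G$. ∎

## 3. Free groups

Call $S\subseteq G$ *separable* if for each $g\notin S$ there is a finite-index normal subgroup $L$ with $Lg\cap S=\varnothing$. Finite unions and translates of separable sets are separable. We use the following theorem.

**Hall's theorem** [6]. *Every finitely generated subgroup of a free group is separable.*

In particular, finite subsets of a free group are separable.

**Theorem 4.** *Every free group $G$ of finite rank is strongly nil-rigid.*

*Proof.* Identify $G$ with the vertex set of its Cayley tree, on which $G$ acts from the left. Let $B_n$ be the ball of radius $n$ about $e$. Let $(f,A)$ be a vanishing pair. Enlarging the neighbourhood, we may assume $M=B_r$ with $r\ge1$.

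By Lemma 3, it suffices to show that finite configurations in $A^G$ have finite range. Suppose that $z\in A^G$ is finite and has infinite range.

**Step 1: a blocking word.** The closed sets
$$\{x\in A^G: f^t(x)|_{B_r}=0\text{ for all }t\ge N\},\qquad N\ge0,$$
cover $A^G$. By Baire's theorem, one of them has nonempty interior. So there are $N$, $R$, and a configuration $w\in A^G$ supported in $B_R$ such that, for $x\in A^G$,
$$x|_{B_R}=w|_{B_R}\quad\Longrightarrow\quad f^t(x)|_{B_r}=0\ \text{ for all }t\ge N.\tag{2}$$

**Step 2: a direction from which signals arrive.** Choose distinct $g_n\in\operatorname{ran}z$ and put $z_n=g_n^{-1}z$. Then $e\in\operatorname{ran}z_n$. After passing to a subsequence, the reduced words $g_n^{-1}$ converge to an infinite reduced word $\eta$.

Let $\eta_k$ be the prefix of $\eta$ of length $k$, and let $U_k$ be the set of reduced words beginning with $\eta_k$. Since $\operatorname{supp}z$ is finite, for each $k$ we have
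$$\operatorname{supp}z_n\subseteq U_k\quad\text{for all large }n.\tag{3}$$

Call a set *small* if it is separable and disjoint from some $U_k$. Finite sets are small, and so are finite unions of small sets. If $S$ is small, then so is $SB_m$: it is a finite union of translates of $S$, and it misses $U_{k+m}$ when $S$ misses $U_k$.

**Step 3: the main claim.** *For every small set $S$, there is a mortal configuration $x$ such that $x$ vanishes on $S$, $e\in\operatorname{ran}x$, and $\operatorname{ran}x$ is contained in a small set.*

The set $S'=(S\cup\{e\})B_{rN}$ is small. Choose $k$ with $S'\cap U_k=\varnothing$. By (3), choose $n$ with $\operatorname{supp}z_n\subseteq U_k$, and then choose $t$ with $f^t(z_n)(e)\ne0$. Since $z_n$ vanishes on $B_{rN}$, we have $t>N$.

Take $p=\eta_m$, with $m$ so large that $pB_R$ lies in $U_k$ and misses $B_{rt}\cup\operatorname{supp}z_n$. Put
$$v=z_n+pw,\qquad P=B_{rt}\cup\operatorname{supp}z_n\cup pB_R.$$
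The finite set $\operatorname{supp}v$ is contained in $P$ and misses the separable set $S'$. Hence there is a finite-index normal subgroup $L$ such that

- $P$ maps injectively to $G/L$, and
- $L\operatorname{supp}v$ is disjoint from $S'$.

Define $u=\sum_{\ell\in L}\ell v\in A^G$. It is $L$-invariant, agrees with $v$ on $P$, and vanishes on $S'$. It has the following properties.

(a) It is mortal, because its iterates are $L$-invariant and converge to $0$ on a finite transversal of $L$.

(b) We have $f^t(u)(e)\ne0$, because $u$ agrees with $z_n$ on $B_{rt}$.

(c) The configuration $f^N(u)$ vanishes on $S$, by (1).

(d) The range of $f^N(u)$ misses $LpB_r$, by (2).

Since $e$ and $p$ are distinct points of $P$, we have $e\notin Lp$. Delete the vertices $Lp$ from the tree, and let $C$ be the vertex set of the component containing $e$.

Suppose a ball $gB_r$ contains a point of $C$ and a point outside $C$. The geodesic between these points has length at most $2r$ and meets $Lp$. So one of the two points lies in $LpB_r$. By (d), Lemma 1 therefore applies to $f^N(u)$ and $C$. Set
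$$x=f^N(u)_C.$$
By (a), (b) and (c), $x$ is mortal, satisfies $f^{t-N}(x)(e)\ne0$, and vanishes on $S$. Its range is contained in $C$.

It remains to show that $C$ is small. It misses $U_m$, because every path from $e$ to $U_m$ passes through $p$.

To see that $C$ is separable, note that $L$ permutes the components of the tree with $Lp$ deleted. Let $K\le L$ be the stabilizer of $C$. If two points of $C$ differ by left multiplication by $\ell\in L$, then $\ell\in K$. Since $L$ has finite index, it follows that $C=KF$ for a finite set $F$. Thus $K$ acts freely on the subtree spanned by $C$, with a finite quotient graph, and so $K$ is finitely generated. By Hall's theorem, $C=KF$ is separable. This proves the claim.

**Step 4: conclusion.** Suppose we have chosen $x_i$ for $i<j$, with $f^{T_i}(x_i)=0$ and $\operatorname{ran}x_i$ contained in a small set $C_i$. Apply the claim to the small set $\bigcup_{i<j}C_iM^{T_i+2}$ to obtain $x_j$. The resulting sequence contradicts Lemma 2. ∎

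## 4. Closure properties

Throughout Lemmas 5–7, $(f,A)$ is a vanishing pair on $G$.

**Lemma 5 (restriction).** *Let $K\le G$ be strongly nil-rigid, and let $F_0\subseteq F_1\subseteq G$ be finite and nonempty. Suppose that every $x\in A^G$ supported in $KF_0$ has range in $KF_1$. Then there is $T$ with $f^T(x)=0$ for all such $x$.*

*Proof.* Write $KF_1=\bigsqcup_{p\in P}Kp$, and let $P_0\subseteq P$ satisfy $KF_0=KP_0$. Identify a configuration $x$ supported in $KP$ with
$$\hat x\in(\Sigma^P)^K,\qquad \hat x(k)=(x(kp))_{p\in P}.$$

Define a partial CA $\hat f$ on $K$ as follows. Its rule is defined at $k$ if, for every $g\in kPM$, the pattern of $x$ at $g$ lies in $D$ and, in case $g\notin KP$, is mapped to $0$. The output then consists of the values of $\mu$ at the cells $kp$, $p\in P$. This is a local rule with neighbourhood $K\cap PM^2P^{-1}$.

Cells outside $KPM$ see only zeros. Thus $\hat f(\hat x)$ is defined exactly when $f(x)$ is defined and supported in $KP$, and then it represents $f(x)$. So all $\hat f$-viable configurations converge to $0$.

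By hypothesis, all configurations over the subalphabet $\hat A=A^{P_0}\times\{0\}^{P\setminus P_0}$ are $\hat f$-viable. Hence $(\hat f,\hat A)$ is a vanishing pair on $K$, and the conclusion follows. ∎

Call a subgroup $H\le G$ *admissible* for $(f,A)$ if, for every finite $E\subseteq G\setminus\{e\}$, there is a subgroup $H'\le H$ disjoint from $E$ such that all $H'$-invariant configurations in $A^G$ are mortal.

**Lemma 6 (confinement).** *If $H$ is admissible, there is a finite set $F\ni e$ such that every $x\in A^G$ with $e\in\operatorname{ran}x$ has support meeting $HF$.*

*Proof.* Suppose not. We construct a sequence as in Lemma 2, with $E=\{e\}$, in which each range lies in finitely many right cosets of $H$.

Given $x_i$ and $T_i$ for $i<j$, choose a finite set $F\ni e$ with
$$\bigcup_{i<j}(\operatorname{ran}x_i)M^{T_i+2}\subseteq HF.$$
There is $x\in A^G$ that vanishes on $HF$ and satisfies $f^t(x)(e)\ne0$ for some $t$. We may assume that $x$ is supported in $M^t$.

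Choose $H'$ as in the definition of admissibility, with $H'\cap M^{2t}=\{e\}$. The sets $hM^t$, $h\in H'$, are then disjoint. Put $x_j=\sum_{h\in H'}hx$.

This configuration vanishes on $HF$. It agrees with $x$ on $M^t$, so its range contains $e$. It is $H'$-invariant, so $f^{T_j}(x_j)=0$ for some $T_j$. Its range lies in $HM^{t+T_j}$. The resulting sequence contradicts Lemma 2. ∎

**Lemma 7.** *If $G$ has an admissible normal subgroup $K$ that is strongly nil-rigid, then $f^T(A^G)=\{0\}$ for some $T$.*

*Proof.* Take $F$ from Lemma 6. Let $x\in A^G$ be supported in $KF_0$, with $F_0$ finite and nonempty. If $g\in\operatorname{ran}x$, then Lemma 6 applied to $g^{-1}x$ shows that $KF_0$ meets $gKF$. By normality, $g\in KF_0F^{-1}$.

Lemma 5 now shows that $x$ is mortal. In particular, all finite configurations in $A^G$ are mortal, and Lemma 3 applies. ∎

**Theorem 8.**

1. *A group is strongly nil-rigid if and only if all its finitely generated subgroups are. In particular, the property passes to subgroups and directed unions.*
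2. *A group with a strongly nil-rigid subgroup of finite index is strongly nil-rigid.*
3. *If $G$ is residually finite, $K\trianglelefteq G$, and both $K$ and $G/K$ are strongly nil-rigid, then so is $G$.*

*Proof.* (1) Suppose $M\subseteq K\le G$. A rule with neighbourhood $M$ acts independently on the left cosets of $K$, and on each of them as it does on $K$. So the property of being a vanishing pair, and the conclusion of strong nil-rigidity, are the same over $K$ and over $G$. Every neighbourhood lies in a finitely generated subgroup.

(2) Apply Lemma 5 with $KF_0=KF_1=G$.

(3) Let $(f,A)$ be a vanishing pair on $G$. By Lemma 7, it suffices to show that $K$ is admissible.

Given a finite set $E\subseteq G\setminus\{e\}$, choose a finite-index normal subgroup $L$ disjoint from $E$, and put $K'=K\cap L$. The group $G/K'$ embeds in $G/K\times G/L$, so it is strongly nil-rigid by parts 1 and 2. The action of $f$ on the right $G$-set $G/K'$ defines a vanishing pair on this group. Hence all $K'$-invariant configurations in $A^G$ are mortal. ∎

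Theorems 4 and 8(1) prove **Theorem A**. Finite groups are strongly nil-rigid because all ranges in them are finite.

## 5. Subgroups of topological full groups

**Theorem 9.** *Let $\varphi$ be a minimal homeomorphism of a Cantor set $Y$. Every residually finite subgroup $G\le[[\varphi]]$ is strongly nil-rigid.*

Fix a vanishing pair $(f,A)$ on $G$. Since $\varphi$ has no periodic points, the equation
$$g^{-1}y=\varphi^{\pi_y(g)}y$$
defines an integer $\pi_y(g)$. For each $g$, the function $y\mapsto\pi_y(g)$ is continuous and determines $g$. Moreover,
$$\pi_y(gh)=\pi_y(g)+\pi_{g^{-1}y}(h).\tag{4}$$
Choose $r\ge1$ with $|\pi_y(m)|\le r$ for all $y\in Y$ and $m\in M$.

By minimality and compactness, every nonempty open set $O\subseteq Y$ has a *return bound* $\ell$: for every $y$, any $\ell$ consecutive integers include some $j$ with $\varphi^jy\in O$.

Let $Q$ be a finite quotient of $G$, with quotient map $g\mapsto\bar g$. For $y\in Y$, let $\Omega_y$ be the set $\mathbb Z\times Q$ with the right action
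$$(i,q)g=\big(i+\pi_{\varphi^iy}(g),\,q\bar g\big).$$
Call $i$ the *position* of the cell $(i,q)$. Elements of $M$ change positions by at most $r$. Subtracting $j$ from all positions is an isomorphism $\Omega_y\to\Omega_{\varphi^jy}$.

**Lemma 10.** *For every $y\in Y$, every configuration in $A^{\Omega_y}$ is mortal.*

*Proof.* The pairs $(y,x)$ with $x$ viable on $\Omega_y$ form a compact subset of $Y\times\Sigma^{\mathbb Z\times Q}$. Each value $f^t(x)(\omega)$ is continuous on this set. As in Lemma 3, for each $J$ there is therefore $n(J)$ such that every viable orbit, on every $\Omega_y$, vanishes at positions $[-J,J]$ at some time at most $n(J)$.

**Step 1.** *There is $T$ such that $f^T(x)=0$ for every finite mortal configuration $x$ on every $\Omega_y$.*

Suppose not. Let $O_k$ be the set of $y$ for which $\Omega_y$ carries a finite mortal configuration that vanishes at positions $[-k,k]$ and whose range meets $E=[0,r)\times Q$.

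The set $O_k$ is open. Indeed, only finitely many cells have position within $r$ of the range of such a configuration. The action of $M$ on these cells is locally constant in $y$, and all other cells see only zeros.

We show that $O_k$ is dense. Let $O$ be a nonempty open set with return bound $\ell$, and put $J=k+\ell$ and $n=n(J)$. By assumption, after shifting positions, there is a finite mortal $x$ on some $\Omega_y$ such that $f^n(x)$ is nonzero at position $0$. Choose $s\le n$ such that $x'=f^s(x)$ vanishes at positions $[-J,J]$.

Trace the nonzero cell back from time $n$ to time $s$. This gives a sequence of cells in $\operatorname{ran}x'$ whose positions start at $0$, change by at most $r$ at each step, and end outside $[-J,J]$. These positions meet $[j,j+r)$ either for every $j\in[0,J]$ or for every $j\in[-J,0]$.

In either case we can choose such a $j$ with $|j|<\ell$ and $\varphi^jy\in O$. Shifting $x'$ by $j$ shows that $\varphi^jy\in O_k$. So $O_k$ is dense.

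By Baire's theorem, there is $y\in\bigcap_kO_k$. On $\Omega_y$ there are then finite mortal configurations that visit $E$ and vanish on any prescribed finite set. Choosing them successively contradicts Lemma 2.

**Step 2.** Apply Baire's theorem to $Y\times A^{\mathbb Z\times Q}$, as in Step 1 of Theorem 4. We obtain $N$, $R$, a nonempty open set $O\subseteq Y$, and a pattern $w$ over $A$ at positions $[-R,R]$, with the following property. If $y\in O$ and $x\in A^{\Omega_y}$ extends $w$, then $f^t(x)$ vanishes at positions $[-r,r]$ for all $t\ge N$.

Now take any $y\in Y$, any $x\in A^{\Omega_y}$, and any cell $\omega$, say at position $i$. Choose
$$j_-<i-R-r(N+T),\qquad j_+>i+R+r(N+T)$$
with $\varphi^{j_\pm}y\in O$. Obtain $x'$ from $x$ by writing copies of $w$ centred at $j_-$ and $j_+$. Then $f^{N+T}(x')(\omega)=f^{N+T}(x)(\omega)$.

The range of $f^N(x')$ avoids the positions within $r$ of $j_-$ and $j_+$. So Lemma 1 applies with $C=[j_-,j_+]\times Q$. The configuration $f^N(x')_C$ has finite range, so by Step 1 it dies within $T$ steps. Since $\omega\in C$, we get $f^{N+T}(x)(\omega)=0$. As $\omega$ was arbitrary, $f^{N+T}(x)=0$. ∎

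*Proof of Theorem 9.* Let $z\in A^G$ be finite, and put $S_0=\operatorname{supp}z$ and $S=\operatorname{ran}z$. By Lemma 3, it suffices to show that $S$ is finite.

**The set $Sy$ is finite for every $y\in Y$.** Let $H$ be the stabilizer of $y$ in $G$. For a finite-index normal subgroup $L$, take $Q=G/L$. The stabilizer of $\omega=(0,\bar e)\in\Omega_y$ is $H\cap L$. So every $(H\cap L)$-invariant configuration in $A^G$ has the form $x^\omega$ with $x\in A^{\Omega_y}$, and is mortal by Lemma 10. Since $G$ is residually finite, $H$ is admissible.

Take $F$ from Lemma 6. If $g\in S$, then $g^{-1}S_0$ meets $HF$, so $g\in S_0F^{-1}H$. Thus $Sy\subseteq S_0F^{-1}y$, which is finite.

**The functions $y\mapsto\pi_y(g)$, $g\in S$, are uniformly bounded.** Let
$$Y_b=\{y:\ Sy\subseteq\{\varphi^iy:|i|\le b\}\}.$$
These sets are closed, increase with $b$, and cover $Y$. The same is true of the sets $\bigcap_{0\le j<r}\varphi^{-j}Y_b$. By Baire's theorem, one of the latter contains a nonempty open set $O$. Increase $b$ so that also $|\pi_y(g)|\le b$ for all $g\in S_0$ and $y\in Y$. Let $\ell$ be a return bound for $O$.

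Let $g\in S$. Tracing back gives a path $g_0,\dots,g_n=g$ in $S$, with $g_0\in S_0$ and $g_{s+1}\in g_sM$. Fix $y$ and put $i_s=\pi_y(g_s)$. Then $|i_0|\le b$ and $|i_{s+1}-i_s|\le r$. Since $g_s$ maps $\varphi^{i_s}y$ to $y$,
$$\varphi^{i_s}y\in Y_b\quad\Longrightarrow\quad |i_s|\le b.\tag{5}$$

Choose $j_+\in(b,b+\ell]$ and $j_-\in(-b-r-\ell,-b-r]$ with $\varphi^{j_\pm}y\in O$. By (5), the sequence $(i_s)$ enters neither of the intervals $[j_\pm,j_\pm+r)$. It cannot jump over them. Therefore $|i_s|\le b':=b+r+\ell$ for all $s$.

**The set $S$ is finite.** Choose a finite partition of $Y$ on whose parts all the functions
$$y\mapsto\pi_{\varphi^iy}(m),\qquad |i|\le b',\quad m\in M\cup S_0,$$
are constant. By (4) and induction along the path above, for every $g\in S$ the function $y\mapsto\pi_y(g)$ is constant on each part. Its values lie in $[-b',b']$. There are only finitely many such functions, and each determines $g$. ∎

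## 6. Proofs of Theorem B, Corollary C and Theorem D

**Proposition 11.** *Let $G$ be strongly nil-rigid, and let $f$ be an asymptotically nilpotent CA on an SFT $X\subseteq\Sigma^G$. Then there is $T$ with $f^T(z)=0$ for all finite $z\in X$.*

*Proof.* We have $0\in X$, and $f(0)=0$ by continuity. Choose $M$ large enough to contain a neighbourhood of $f$ and a defining window of $X$. Let $D$ be the set of $M$-patterns of $X$. This presents $f$ as a partial CA whose viable configurations are exactly the points of $X$. By Lemma 3, applied to the vanishing pair $(f,\{0\})$, it suffices to show that each finite $z\in X$ is mortal.

Let $S=\operatorname{supp}z$, and let $*$ be a new symbol. For $x\in\{0,*\}^G$, let $I(x)$ be the set of $g$ such that $x(g)=*$ and no other $*$ occurs in $gSM^2S^{-1}$. The sets $gSM$, $g\in I(x)$, are pairwise disjoint. Hence
$$\psi(x)=\sum_{g\in I(x)}gz$$
belongs to $X$. The map $\psi$ has a local rule, with a finite symmetric neighbourhood $M'\supseteq M$.

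Define a partial CA $f'$ with alphabet $\Sigma\cup\{*\}$ and neighbourhood $M'$ as follows:

- on patterns over $\{0,*\}$, use the rule of $\psi$;
- on patterns over $\Sigma$ whose restriction to $M$ lies in $D$, use the rule of $f$;
- leave the rule undefined otherwise.

The first two cases overlap only in the zero pattern, where they agree.

All outputs of $f'$ lie in $\Sigma$, and a configuration in $\Sigma^G$ is in the domain of $f'$ exactly when it belongs to $X$. So every $f'$-viable configuration enters $X$ after one step and converges to $0$. All configurations in $\{0,*\}^G$ are viable. Thus $(f',\{0,*\})$ is a vanishing pair.

The configuration with a single $*$ at $e$ is therefore mortal. Its image is $z$. ∎

*Proof of Theorem B.* By Proposition 11 and Theorem 8(1),(2), it suffices to show that residually finite groups in $\mathcal C$ are strongly nil-rigid.

Let $\mathcal C'$ be the smallest class with the following three properties:

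- it contains the trivial group;
- it is closed under directed unions;
- it contains $G$ whenever it contains some $K\trianglelefteq G$ with $G/K$ basic.

Fix $K\in\mathcal C'$, and consider the groups $Q$ such that every extension with kernel $K$ and quotient $Q$ lies in $\mathcal C'$. Taking preimages of subgroups shows that this class has the same three properties, so it contains $\mathcal C'$. Thus $\mathcal C'$ is closed under extensions, and $\mathcal C'=\mathcal C$.

Basic groups are strongly nil-rigid by Theorems 4, 8 and 9. Residual finiteness passes to subgroups. So by Theorem 8, the class of groups that are either strongly nil-rigid or not residually finite also has the three properties. It therefore contains $\mathcal C$. ∎

*Proof of Corollary C.* (1) An infinite surface group maps onto $\mathbb Z$ with free kernel, and a pure braid group is an iterated extension of free groups. Free groups, surface groups and braid groups are classically known to be residually finite.

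(2) It suffices to treat finitely generated groups. A right-angled Artin group is an HNN extension of the subgroup obtained by deleting one generator, and it retracts onto that subgroup. The kernel of the retraction acts freely on the Bass–Serre tree, so it is free. By induction, these groups lie in $\mathcal C$. They are finitely generated and linear, hence residually finite.

Finitely generated Coxeter groups have finite-index subgroups that embed in right-angled Artin groups [8]. So do hyperbolic groups acting properly and cocompactly on CAT(0) cube complexes [1, 7]. Closed hyperbolic 3-manifold groups [2] and finitely presented $C'(1/6)$ groups [15] admit such actions.

(3) Every elementary amenable group is obtained from finite and abelian groups by extensions and directed unions alone [3]. So it belongs to $\mathcal C$.

(4) Each $G_\omega$ acts faithfully on the rooted binary tree, so it is residually finite. By Matte Bon [9, Theorem 1.1], it embeds in the topological full group of a minimal subshift. ∎

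*Proof of Theorem D.* Let $G=K\wr Q$ and $H=\bigoplus_QK$. Let $f$ be an asymptotically nilpotent CA on $\Sigma^G$. The normal subgroup $H$ is locally finite, hence strongly nil-rigid. By Lemma 7, it suffices to show that $H$ is admissible for $(f,\Sigma)$.

Since $Q$ is nil-rigid, some power $f^n$ maps all $H$-invariant configurations to $0$. Given a finite set $E\subseteq G\setminus\{e\}$, choose a finite set $P\subseteq Q$ such that
$$H'=\{h\in H:h|_P\text{ is trivial}\}$$
misses $E$. This subgroup has finite index in $H$.

Conjugation by $g$ translates the support of an element of $H$ by the image of $g$ in $Q$. Hence, for all $g$ outside finitely many cosets of $H$,
$$g(H\cap M^{2n})g^{-1}\subseteq H'.$$
For these $g$, two points of $gM^n$ in the same right coset of $H$ lie in the same right coset of $H'$. So if $x$ is $H'$-invariant, then $x|_{gM^n}$ extends to an $H$-invariant configuration, and $f^n(x)(g)=0$.

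The same argument applies to every iterate of $x$. Thus the configurations $f^t(x)$, $t\ge n$, are supported on a fixed finite union of right cosets of $H'$. They are constant on these cosets and converge to $0$. Hence $x$ is mortal. ∎

## 7. A transitive action that is not nil-rigid

We prove Theorem E. Consider the monoid
$$\Lambda=\langle a,b,c\mid ac=c,\ bc=a\rangle.$$
The rewriting rules $ac\to c$ and $bc\to a$ shorten words, and their left sides cannot overlap. So every element has a unique normal form $c^kw$, with $k\ge0$ and $w\in\{a,b\}^*$. Left multiplication acts on normal forms as follows.

| multiplier | $w$ | $cw$ | $c^kw$, $k\ge2$ |
|---|---|---|---|
| $a$ | $aw$ | $cw$ | $c^kw$ |
| $b$ | $bw$ | $aw$ | $c^{k-1}w$ |
| $c$ | $cw$ | $c^2w$ | $c^{k+1}w$ |

Each of the three maps is injective. Thus $\Lambda$ is left cancellative.

**The action.** Let $I$ be the set of injections $\iota:\Lambda\to\mathbb N$ whose image has infinite complement. By left cancellativity,
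$$(\iota m)(m')=\iota(mm')$$
defines a right action of $\Lambda$ on $I$. For each $\iota$, the map $m\mapsto\iota m$ is injective, as one sees by evaluating at the identity.

The group $\operatorname{Sym}(\mathbb N)$ acts transitively on $I$ by composition, and this action commutes with that of $\Lambda$. Fix $\iota_0\in I$, and choose permutations $\beta,\gamma$ with $\beta\iota_0=\iota_0b$ and $\gamma\iota_0=\iota_0c$. Put
$$\Gamma=\langle\beta,\gamma\rangle,\qquad Z=\Gamma\iota_0.$$
The countable transitive $\Gamma$-set $Z$ is closed under right multiplication by $b$, by $c$, and hence by $a=bc$.

**The automaton.** Define $f:\{0,1\}^Z\to\{0,1\}^Z$ by
$$f(x)(\iota)=x(\iota a)\,x(\iota b)\,\big(1-x(\iota c)\big).$$
This map is continuous and $\Gamma$-equivariant. Given $x$, say that $\iota$ *fires* at time $t$ if $f^t(x)(\iota)=1$.

**Each cell fires at most once after time $0$.** Suppose that $\iota$ fires at time $t\ge1$. Then $\iota a$ fires at time $t-1$.

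For $0\le j\le t-2$, the cell $\iota ba^j$ fires at time $t-1-j\ge1$. So $\iota ba^jc$ does not fire at time $t-2-j$. But $ba^jc=bc=a$. Hence $\iota a$ does not fire at any of the times $0,\dots,t-2$.

Thus $t-1$ is the first firing time of $\iota a$, and this determines $t$. In particular, all orbits converge to $0$.

**The convergence is not uniform.** Let $x_n$ be the indicator function of $\{\iota_0w:w\in\{a,b\}^n\}$, and let $n\ge1$. For $m\in\Lambda$, both $ma$ and $mb$ lie in $\{a,b\}^n$ exactly when $m\in\{a,b\}^{n-1}$.

For such $m$, either $m=a^{n-1}$ and $mc=c$, or $m=m'ba^j$ and $mc=m'a$, which has length at most $n-1$. In both cases $mc\notin\{a,b\}^n$.

It follows that whenever $x$ agrees with $x_n$ on $\iota_0\Lambda$, its image $f(x)$ agrees with $x_{n-1}$ there. Therefore $f^n(x_n)(\iota_0)=1$ for every $n$. This proves Theorem E. ∎

In this example each cell reads only three cells, but $\iota c$ is read by all the cells $\iota a^j$, $j\ge0$. A cell cannot be read by infinitely many cells in a CA on a group. So the example does not decide Salo's question for arbitrary groups.
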